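\documentclass{article}
\usepackage{amsmath,amssymb}
\title{A short way between Sobolev and Poincar\'e}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{df}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}
\begin{document}
\maketitle

\begin{abstract}
For $1\leq r\leq 2$ put $a=2-2/r$ and consider the probability measure $\mu$
on $R^{n}$ with density proportional to $\exp(-\sum_{k}|x_{k}|^{r})$.
We give a short, self-contained proof of the Lata{\l}a--Oleszkiewicz
inequality
\[
E_{\mu}f^{2}-(E_{\mu}|f|^{p})^{2/p}\leq C(2-p)^{a}E_{\mu}\|\nabla f\|^{2},
\qquad 1\leq p<2,
\]
with $C=5$ for all $r$ and $n$. It rests on Taylor's formula, the Schwarz
inequality and one integration by parts. Changing one parameter gives $C=4$,
which is the best universal constant. The deduction of concentration for
Lipschitz functions is included as well.
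\end{abstract}

\bigskip

Two definitions, both taken from \cite{LO}, will fix the notation.

\begin{df}
For a probability measure $\mu$, a function $f\in L^{2}(\mu)$ and
$p\in[1,2)$, the $p$-variance of $f$ is the number
\[
Var(p)_{\mu}(f)=E_{\mu}f^{2}-(E_{\mu}|f|^{p})^{2/p}.
\]
\end{df}

\begin{df}
Let $a\in[0,1]$ and $C>0$. A probability measure $\mu$ on the Euclidean space
$(R^{n},\|\cdot\|)$ has property $I(a)$ with constant $C$ if
\begin{equation}
\label{Ia}
Var(p)_{\mu}(f)\leq C(2-p)^{a}E_{\mu}\|\nabla f\|^{2}
\end{equation}
for all $p\in[1,2)$ and all smooth $f\in L^{2}(\mu)$.
\end{df}

Up to constants, $I(0)$ is the Poincar\'e inequality and $I(1)$ is the
logarithmic Sobolev inequality. For Gaussian measures $I(1)$ is due to Beckner
\cite{B}. Throughout the note $r\in[1,2]$ and $a=2-2/r$, so that $ar=2r-2$, and
\[
\nu_{r}(dx)=c_{r}e^{-|x|^{r}}dx,\qquad c_{r}=\frac{1}{2\Gamma(1+1/r)}.
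\]
Note that $c_{r}\geq 1/2$, because $\Gamma\leq 1$ on $[1,2]$.

The main result of Lata{\l}a and Oleszkiewicz \cite{LO} (Theorem \ref{main}
below) says that the products of $\nu_{r}$ have property $I(a)$ with a universal
constant. Their proof transports $\nu_{r}$ to the exponential measure and glues
together the known cases $a=0$ and $a=1$ by a series of delicate estimates.
The simplest earlier proof we know is that of Barthe and Roberto \cite{BR},
which builds on \cite{BG}; see \cite{BCR} and \cite{W} for related approaches.
It recentres the $p$-variance, represents the result as a supremum of
weighted integrals, applies Muckenhoupt's criterion to each weight and solves
an extremal problem over the weights. This gives a criterion for $I(a)$ on the
line, which is then checked for $\nu_{r}$ by tail estimates. Here we will work
with a single explicit weight. Neither a general criterion nor the endpoint
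cases will be needed, and the references serve only to give credit.

We first reduce the problem to the line. In \cite{LO} tensorization comes from
the sub-additivity of a class of convex functionals. For the gradient, a
telescoping sum and Minkowski's inequality are enough.

\begin{lem}
\label{tensor}
Fix $p\in[1,2)$ and $A>0$. Suppose that
$Var(p)_{\nu_{r}}(u)\leq AE_{\nu_{r}}(u')^{2}$ for all non-negative, locally
absolutely continuous $u\in L^{2}(\nu_{r})$, and let $\mu=\nu_{r}^{\otimes n}$.
Then $Var(p)_{\mu}(f)\leq AE_{\mu}\|\nabla f\|^{2}$ for all smooth
$f\in L^{2}(\mu)$.
\end{lem}

{\bf Proof.}
We may assume that $E_{\mu}\|\nabla f\|^{2}<\infty$. Let
$f_{k}(x_{1},\ldots,x_{k})$ be the $L^{p}$ norm of $f$ in the variables
$x_{k+1},\ldots,x_{n}$. Thus $f_{n}=|f|$, $f_{0}=(E_{\mu}|f|^{p})^{1/p}$ and
$E_{\mu}f_{k}^{2}\leq E_{\mu}f^{2}$. For fixed $y=(x_{1},\ldots,x_{k-1})$ put
\[
u(t)=f_{k}(y,t),\qquad D(t)=\|\partial_{k}f(y,t,\cdot)\|_{L^{2}}.
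\]
For almost every $y$ both functions belong to $L^{2}(\nu_{r})$. By Minkowski's
inequality, for $s<t$,
\[
\|f(y,t,\cdot)-f(y,s,\cdot)\|_{L^{p}}\leq\int_{s}^{t}D(\tau)\,d\tau<\infty,
\]
so $u$ is finite and locally absolutely continuous, with $|u'|\leq D$ a.e.
Since $f_{k-1}(y)=(E_{\nu_{r}}u^{p})^{1/p}$, the assumption gives
$E_{\nu_{r}}u^{2}-f_{k-1}(y)^{2}\leq AE_{\nu_{r}}D^{2}$. Integrating in $y$ we
get
\[
E_{\mu}f_{k}^{2}-E_{\mu}f_{k-1}^{2}\leq AE_{\mu}(\partial_{k}f)^{2},
\]
and it remains to sum over $k=1,\ldots,n$. $\Box$

\medskip

The interest of $I(a)$ lies in the following result of \cite{LO}, which will
not be used in the proof of Theorem \ref{main}. We keep the argument given
there, which goes back to Aida and Stroock \cite{AS}, but replace its iteration
by taking a supremum.

\begin{thm}
\label{conc}
Suppose that a probability measure $\mu$ on $R^{n}$ satisfies (\ref{Ia}) for all
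$p\in[1,2)$ and all bounded positive smooth $f$. Then every $1$-Lipschitz
function $h$ is $\mu$-integrable and
\[
\mu(h-E_{\mu}h\geq t\sqrt{C})\leq e^{-\min(t^{2},t^{r})/3}
\quad\mbox{for } t>0.
\]
\end{thm}

{\bf Proof.}
Put $\varepsilon=2-p$ and $H(\lambda)=E_{\mu}e^{\lambda(h-E_{\mu}h)/\sqrt{C}}$.
We will show that
\begin{equation}
\label{laplace}
\ln H(\lambda)\leq\tfrac{2}{3}\varepsilon^{a-1}\lambda^{2}
\quad\mbox{for } 0<\lambda\leq\varepsilon^{-a/2}.
\end{equation}
The assertion then follows by Chebyshev's inequality, with $\varepsilon=1$,
$\lambda=t$ if $t\leq 1$, and with $\varepsilon=t^{-r}$, $\lambda=t^{r-1}$ if
$t\geq 1$.

Let $h$ be bounded and smooth. Then the supremum $M$ of
$\lambda^{-2}\ln H(\lambda)$ over $(0,\varepsilon^{-a/2}]$ is finite, because
$H(0)=1$ and $H'(0)=0$. Inequality (\ref{Ia}) for
$f=\exp(\lambda(h-E_{\mu}h)/(2\sqrt{C}))$ gives
\[
(1-\varepsilon^{a}\lambda^{2}/4)H(\lambda)\leq H(p\lambda/2)^{2/p}.
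\]
As $-\ln(1-s/4)\leq s/3$ on $[0,1]$, we obtain
$M\leq\frac{p}{2}M+\varepsilon^{a}/3$, which is (\ref{laplace}). By
mollification (\ref{laplace}) holds for all bounded $1$-Lipschitz functions.
For general $h$ let $h_{N}=\max(-N,\min(h,N))$. Applying (\ref{laplace}) to
$-|h_{N}|$ with $\varepsilon=\lambda=1$ we find that
\[
e^{E_{\mu}|h_{N}|/\sqrt{C}}\,E_{\mu}e^{-|h|/\sqrt{C}}\leq e^{2/3}.
\]
Hence $E_{\mu}|h|<\infty$, and (\ref{laplace}) passes from $h_{N}$ to $h$ by
Fatou's lemma. $\Box$

\medskip

We now come to the main result.

\begin{thm}
\label{main}
For every $r\in[1,2]$ and every $n$ the measure $\mu=\nu_{r}^{\otimes n}$ has
property $I(2-2/r)$ with constant $5$. Moreover, every smooth $f$ with
$E_{\mu}\|\nabla f\|^{2}<\infty$ belongs to $L^{2}(\mu)$.
\end{thm}

{\bf Proof.}
The first assertion follows from Lemma \ref{tensor} and Proposition \ref{line}
below. For the second, apply the first with $p=1$ to $F_{N}=N\tanh(f/N)$. Since
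$\|\nabla F_{N}\|\leq\|\nabla f\|$, the variances of $|F_{N}|$ are bounded. So
are their means, because the $F_{N}$ are uniformly bounded on the unit ball,
which has positive measure. Thus $E_{\mu}f^{2}<\infty$ by Fatou's lemma.
$\Box$

\begin{prop}
\label{line}
If $f\in L^{2}(\nu_{r})$ is non-negative and locally absolutely continuous, then
\[
Var(p)_{\nu_{r}}(f)\leq 5(2-p)^{a}E_{\nu_{r}}(f')^{2}
\quad\mbox{for all } p\in[1,2).
\]
\end{prop}

The proof takes two lemmas. The first extracts the factor $(2-p)^{a}$ at the
price of a power of $\ln f$. The second shows that on the line $\ln f$ can be
replaced pointwise by $|x|^{r}$, and that the energy controls the resulting
weight. We write $\ln_{+}t=\ln\max(t,1)$.

\begin{lem}
\label{taylor}
For any probability measure $\mu$, any non-negative $f\in L^{2}(\mu)$, any
$p\in[1,2)$ and any $m>0$,
\[
Var(p)_{\mu}(f)\leq(2-p)^{a}E_{\mu}\bigl[(f-m)^{2}(1+\ln_{+}(f/m))^{a}\bigr].
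\]
\end{lem}

{\bf Proof.}
By homogeneity we may take $m=1$. Bernoulli's inequality
$y^{2/p}\geq 1+\frac{2}{p}(y-1)$, used for $y=E_{\mu}f^{p}$, gives
\[
Var(p)_{\mu}(f)\leq E_{\mu}\psi(f),\quad\mbox{where }
\psi(t)=t^{2}-1-\tfrac{2}{p}(t^{p}-1).
\]
Put $\varepsilon=2-p$. We have $\psi(1)=\psi'(1)=0$ and, since
$t^{-\varepsilon}\geq 1-\varepsilon\ln_{+}t$,
\[
\tfrac{1}{2}\psi''(t)=1-(1-\varepsilon)t^{-\varepsilon}
\leq\min\bigl(1,\varepsilon(1+\ln_{+}t)\bigr)
\leq\varepsilon^{a}(1+\ln_{+}t)^{a}
\]
for $t>0$. If $\xi$ lies between $1$ and $t$, then $\ln_{+}\xi\leq\ln_{+}t$.
Therefore Taylor's formula yields
$\psi(t)\leq\varepsilon^{a}(t-1)^{2}(1+\ln_{+}t)^{a}$ for all $t\geq 0$.
$\Box$

\begin{lem}
\label{hardy}
Let $g$ be locally absolutely continuous on $R$, with $g(0)=0$ and
$E_{\nu_{r}}(g')^{2}=1$. Then
\begin{itemize}
\item $g(x)^{2}\leq 2e^{|x|^{r}}$ for all $x$,
\item $E_{\nu_{r}}wg^{2}\leq 4$, where
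$w(x)=|x|^{2r-2}+2\sqrt{ar}\,|x|^{r-2}$ for $x\neq 0$.
\end{itemize}
\end{lem}

{\bf Proof.}
We work on $(0,\infty)$; the other half-line is treated in the same way.
\begin{itemize}
\item By the Schwarz inequality and the estimate $t^{r}\leq x^{r}-(x-t)^{r}$,
valid for $0\leq t\leq x$,
\[
g(x)^{2}\leq\frac{1}{c_{r}}\int_{0}^{x}e^{t^{r}}dt
\leq\frac{e^{x^{r}}}{c_{r}}\int_{0}^{\infty}e^{-s^{r}}ds
=\frac{e^{x^{r}}}{2c_{r}^{2}}\leq 2e^{x^{r}}.
\]
\item Let $v(x)=x^{r-1}+1/x$. A direct computation and the inequality between
arithmetic and geometric means give
\[
2rx^{r-1}v-2v'-v^{2}=x^{2r-2}+(ar\,x^{2r-2}+x^{-2})\geq w.
\]
Together with $4vgg'\leq 4(g')^{2}+v^{2}g^{2}$ this shows that
\[
\bigl(2vg^{2}e^{-x^{r}}\bigr)'\leq\bigl(4(g')^{2}-wg^{2}\bigr)e^{-x^{r}}
\quad\mbox{a.e.}
\]
The function $2vg^{2}e^{-x^{r}}$ is non-negative, and it tends to $0$ as
$x\rightarrow 0^{+}$, because $g(x)^{2}/x\leq\int_{0}^{x}(g')^{2}dt$. Hence
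integration yields
$\int_{0}^{\infty}wg^{2}d\nu_{r}\leq 4\int_{0}^{\infty}(g')^{2}d\nu_{r}$.
Adding the corresponding estimate on $(-\infty,0)$ finishes the proof. $\Box$
\end{itemize}

{\bf Proof of Proposition \ref{line}.}
There is nothing to prove if $E_{\nu_{r}}(f')^{2}$ is zero or infinite, so by
homogeneity we may assume that it equals $1$. Put
\[
g=f-f(0),\qquad m=\max(f(0),1).
\]
By the first part of Lemma \ref{hardy},
\[
f/m\leq 1+|g|\leq(1+\sqrt{2})e^{|x|^{r}/2}\leq e^{1+|x|^{r}}.
\]
Hence, by Bernoulli's inequality and since $a\leq r$, we have for $x\neq 0$
\begin{equation}
\label{weight}
(1+\ln_{+}(f/m))^{a}\leq(2+|x|^{r})^{a}\leq|x|^{2r-2}(1+2a|x|^{-r})\leq w.
\end{equation}
It follows that
\begin{equation}
\label{point}
(f-m)^{2}(1+\ln_{+}(f/m))^{a}\leq wg^{2}+1.
\end{equation}
Indeed, at points where $f\geq m$ or $m=f(0)$ we have $|f-m|\leq|g|$ and we use
(\ref{weight}). At the remaining points $0\leq f<m=1$, so the left-hand side is
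at most $1$. Now Lemma \ref{taylor}, (\ref{point}) and the second part of Lemma
\ref{hardy} give
\[
Var(p)_{\nu_{r}}(f)\leq(2-p)^{a}(E_{\nu_{r}}wg^{2}+1)\leq 5(2-p)^{a}.
\quad\Box
\]

\medskip

Theorem \ref{main} is now proved. To finish, let us see what a more careful
choice of $m$ gives. We have not found the following fact in the literature.

\begin{rem}
In Proposition \ref{line} and Theorem \ref{main} the constant $5$ can be
replaced by $4$. No smaller constant works for all $r\in[1,2]$.
\end{rem}

{\bf Proof.}
Keep the normalization and the function $g$ of the last proof. If $a=0$, then
$w=1$ and $Var(p)_{\nu_{r}}(f)\leq Var(1)_{\nu_{r}}(f)\leq
E_{\nu_{r}}g^{2}\leq 4$. If $a>0$, take $m=\max(f(0),\sqrt{a})$ and put
$y=1/\sqrt{a}\geq 1$. As $1+\sqrt{2}\,y\leq 1+y+y^{2}/2\leq e^{y}$, we get
\[
f/m\leq 1+y|g|\leq e^{y+|x|^{r}/2}.
\]
Since $1-a/2=1/r$, Bernoulli's inequality now gives, in place of
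(\ref{weight}),
\[
(1+\ln_{+}(f/m))^{a}\leq(2y+|x|^{r}/2)^{a}
\leq|x|^{2r-2}\bigl(1-a/2+2\sqrt{a}\,|x|^{-r}\bigr)\leq w/\sqrt{r}.
\]
Thus (\ref{point}) holds with $wg^{2}/\sqrt{r}+a$ on the right-hand side, and
the constant becomes
\[
4/\sqrt{r}+a=4\sqrt{1-a/2}+a\leq 4.
\]
Lemma \ref{tensor} carries it over to $R^{n}$.

Optimality is the well known fact that $\nu_{1}$ has Poincar\'e constant $4$.
Take $r=p=n=1$ and $f(x)=e^{sx}$ with $s\rightarrow\frac{1}{2}^{-}$. Then
$E_{\nu_{1}}f^{2}=(1-4s^{2})^{-1}\rightarrow\infty$, while
$E_{\nu_{1}}f=(1-s^{2})^{-1}$ stays bounded and
$E_{\nu_{1}}(f')^{2}=s^{2}E_{\nu_{1}}f^{2}$. Therefore
$Var(1)_{\nu_{1}}(f)/E_{\nu_{1}}(f')^{2}\rightarrow 4$. $\Box$

\begin{rem}
Several of the ingredients are classical. The first step of Lemma \ref{taylor}
is the counterpart for $p$-variances of the variational formula for entropy
used by Holley and Stroock \cite{HS}; see \cite{C} for general convex
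functions. The use of Hardy inequalities in this circle of problems comes from
\cite{BG} and \cite{BR}, and completing a square is the standard way to prove
one. Comparing $\ln f$ with the potential, and controlling a power of the
potential by the energy, is in the spirit of Rosen \cite{R} and of the
$U$-bounds of \cite{HZ}. What shortens the proof here is that this comparison
is made pointwise inside a Taylor remainder, at a level $m$ depending on the
energy, so that no defect term has to be removed afterwards. Unlike \cite{BR},
we do not obtain a characterization of the measures with property $I(a)$.
\end{rem}

\end{document}
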